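\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cY}{\mathcal Y}
\newcommand{\mm}{\mathsf m}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\N}{\mathrm N}

\begin{document}
\title[$\ell^p$ Curie--Weiss model for every $p$]{Phase transition in the $\ell^p$ constrained\\ Curie--Weiss model for every $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the phase transition of the Curie--Weiss model on the $\ell^p$ sphere for every $p>0$. Dey and Kim treated $p\ge2$ and conjectured that their formula for the critical point remains valid for $1<p<2$. We prove this conjecture. For all $p\ge1$ we obtain the limit law of the magnetization below, at and above the critical point, with total variation errors of order $n^{-1}$, $n^{-1/2}$ and $n^{-1/2}$. For $0<p<1$ the transition takes place at $\beta\asymp n^{2-2/p}$ and is of first order: an explicit finite number of spins acquire a positive fraction of the norm. Finally, for each $p\ge1$ other than $2$, we show that the inverse variance formula for the critical point fails for general symmetric spin distributions.
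\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Model}
Fix $p>0$ and let $S_{n,p}=\{\sigma\in\R^n:\sum_i|\sigma_i|^p=n\}$. As in \cite{DK}, the uniform measure $\P$ on $S_{n,p}$ means the cone measure. The magnetization and the Hamiltonian are
\[
m_n=\frac1n\sum_{i=1}^n\sigma_i,\qquad
H_n=\frac1n\sum_{i<j}\sigma_i\sigma_j=\frac n2m_n^2-\frac1{2n}\sum_{i=1}^n\sigma_i^2 .
\]
For $\beta\ge0$, the partition function is $\cZ_{n,p}(\beta)=\E e^{\beta H_n}$ and the Gibbs measure is $d\mu_{n,\beta,p}=\cZ_{n,p}(\beta)^{-1}e^{\beta H_n}d\P$. Let $Z_p$ have density $\rho_p(x)\propto e^{-|x|^p/p}$, and put
\[
\nu^2=\E Z_p^2=p^{2/p}\frac{\Gamma(3/p)}{\Gamma(1/p)},\qquad \beta_c=\nu^{-2},\qquad \alpha=\frac2p .
\]

\subsection{Motivation}
Dey and Kim \cite{DK} introduced this model. Their main theorem states that for $p\ge2$ the magnetization is asymptotically Gaussian when $\beta<\beta_c$, has a quartic limit law when $\beta=\beta_c$, and concentrates at two nonzero values when $\beta>\beta_c$. Its proof uses a generalized Hubbard--Stratonovich transform that requires $p\ge2$.

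For $1<p<2$ they gave a three-variable formula for the free energy and conjectured that the critical point is again $\beta_c$. For $p=1$ they solved the variational problem for the free energy. For $p<1$ they found the growth of $\log\cZ_{n,p}(\beta)$ at fixed $\beta$, a regime that shows no transition. They also asked about rates of convergence, about exponents $p$ growing with $n$, and about the critical point for other spin distributions. We address each of these questions.

\subsection{Simplification}
Let $X_1,\dots,X_n$ be i.i.d.\ with density $\rho_p$, and set $S_n=\sum_iX_i$, $T_n=\sum_i|X_i|^p$ and $R=(T_n/n)^{1/p}$. We use the following standard fact, valid for all $p>0$ \cite{SZ,BGMN}:
\begin{equation}\label{rep}
\sigma=X/R\ \text{ has law $\P$ and is independent of $R$},\qquad T_n/p\sim\mathrm{Gamma}(n/p).
\end{equation}

Suppose now that $p\ge1$. The function $\psi(\theta)=\log\E e^{\theta Z_p}$ is finite on $\Theta=\R$ if $p>1$, and on $\Theta=(-1,1)$ if $p=1$. For $\theta\in\Theta$ define
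\[
B(\theta)=1+\theta\psi'(\theta),\qquad \mm(\theta)=\psi'(\theta)B(\theta)^{-1/p}.
\]
Lemma \ref{lem:tilt} shows that $\mm$ is a bijection onto $(-1,1)$. We can therefore define
\begin{equation}\label{defI}
I(\mm(\theta))=\Bigl(1-\frac1p\Bigr)\theta\psi'(\theta)-\psi(\theta)+\frac1p\log B(\theta).
\end{equation}
Let $\rho^\theta$ be the density proportional to $\exp(\theta B^{1/p}x-B|x|^p/p)$, where $B=B(\theta)$. Write $\E_\theta$ for expectation when $X\sim\rho^\theta$, and $\Sigma_\theta$ for the covariance matrix of $(X,|X|^p)$. Finally, put
\[
W_\beta(\mm(\theta))=\Bigl(\frac p{\det\Sigma_\theta}\Bigr)^{1/2}e^{-\beta\E_\theta X^2/2},\qquad
A=\beta_c^2\Bigl(\frac2p+\frac{3-\nu^{-4}\E Z_p^4}6\Bigr).
\]

\subsection{Main Results}

\subsubsection{The $\ell^p$ constraint model with $p\ge1$}

\begin{thm}\label{thm:main}
Let $1\le p<\infty$. Then $A>0$, and for every $\beta\ge0$,
\[
F_p(\beta):=\lim_{n\to\infty}\frac1n\log\cZ_{n,p}(\beta)=\max_{|m|<1}\Bigl\{\frac\beta2m^2-I(m)\Bigr\}.
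\]
This limit vanishes if and only if $\beta\le\beta_c$. Under $\mu_{n,\beta,p}$ the following statements hold.
\begin{enumerate}
\item[(a)] If $\beta<\beta_c$, then $\cZ_{n,p}(\beta)=e^{-\beta/(2\beta_c)}(1-\beta/\beta_c)^{-1/2}(1+O(n^{-1}))$ and
\[
\TV\bigl(\sqrt n\,m_n,\ \N(0,(\beta_c-\beta)^{-1})\bigr)\asymp n^{-1}.
\]
\item[(b)] Let $\beta=\beta_c+t/\sqrt n$ with $t\in\R$ fixed, and let $V_t$ have density $C_t^{-1}e^{tx^2/2-Ax^4/4}$. Then $\cZ_{n,p}(\beta)=n^{1/4}C_t\sqrt{\beta_c/(2\pi e)}\,(1+O(n^{-1/2}))$ and
\[
\TV\bigl(n^{1/4}m_n,\ V_t\bigr)\asymp n^{-1/2}.
\]
\item[(c)] If $\beta>\beta_c$, the equation $\theta B(\theta)^{2/p}=\beta\psi'(\theta)$ has exactly one positive solution $\theta_*\in\Theta$. Put $m_*=\mm(\theta_*)$. Then $I''(m_*)>\beta$,
\[
\cZ_{n,p}(\beta)=\frac{2W_\beta(m_*)}{\sqrt{I''(m_*)-\beta}}\,e^{nF_p(\beta)}(1+O(n^{-1/2})),
\]
and
\[
\TV\bigl(\sqrt n\,(|m_n|-m_*),\ \N(0,(I''(m_*)-\beta)^{-1})\bigr)=O(n^{-1/2}).
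\]
This order is exact for all $\beta$ outside a discrete subset of $(\beta_c,\infty)$.
\end{enumerate}
\end{thm}

\begin{rem}
For $1<p<2$ this proves the conjecture in \cite[\S1.4]{DK}. For $p\ge2$ it adds to their theorem the rates, the critical window, the supercritical central limit theorem and the prefactors of $\cZ_{n,p}$. The transition is continuous, since Lemma \ref{lem:key} gives $m_*^2\sim(\beta-\beta_c)/A$ as $\beta\downarrow\beta_c$.
\end{rem}

Question 5 of \cite[\S7]{DK} asks whether a further transition occurs when $p$ is proportional to $\log n$. The free energy shows none, at that speed or at any other.

\begin{prop}\label{prop:inf}
Let $p_n\to\infty$, and let $I_\infty$ be the Legendre transform of $\log(\sinh t/t)$. Then
\[
\lim_{n\to\infty}\frac1n\log\cZ_{n,p_n}(\beta)=\sup_{|m|<1}\Bigl\{\frac\beta2m^2-I_\infty(m)\Bigr\},
\]
and this limit vanishes if and only if $\beta\le3$.
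\end{prop}

\subsubsection{The $\ell^p$ constraint model with $p<1$}
Let $\tau_j=(j-1)j^{1-\alpha}$ and $\tau=\max_{j\ge2}\tau_j$, and let $k$ be the smallest $j$ with $\tau_j=\tau$. For $b>0$ define
\[
\Phi_b(\delta)=\frac{b\tau}2\delta^{\alpha}+\frac1p\log(1-\delta)\quad(0\le\delta<1),\qquad
b_c=\min_{0<\delta<1}\frac{-2\log(1-\delta)}{p\tau\delta^\alpha}\in(0,\infty).
\]
The derivative $\Phi_b'$ has the sign of $b\tau\delta^{\alpha-1}(1-\delta)-1$, a function that increases up to $\delta=1-p/2$ and then decreases. Hence for $b\ge b_c$ the function $\Phi_b$ has a unique maximizer $\delta_b$ in $(0,1)$, and $\delta_b>1-p/2$. Moreover $\Phi_b(\delta_b)\ge0$, with equality only at $b=b_c$. For $b<b_c$ we have $\Phi_b<0$ on $(0,1)$.

\begin{thm}\label{thm:small}
Let $0<p<1$ and $\beta_n=bn^{2-2/p}$ with $b>0$. Then $\frac1n\log\cZ_{n,p}(\beta_n)\to\max\Phi_b$. Under $\mu_{n,\beta_n,p}$ the following statements hold.
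\begin{enumerate}
\item[(a)] If $b<b_c$, then $\cZ_{n,p}(\beta_n)\to1$, $\TV(\mu_{n,\beta_n,p},\P)\to0$, and $\sqrt n\,m_n\Rightarrow\N(0,\nu^2)$.
\item[(b)] If $b\ge b_c$, then with probability tending to one the $k$ spins of largest modulus have the same sign. In probability, each of them satisfies $|\sigma_i|^p/n\to\delta_b/k$, the largest remaining spin is $o(n^{1/p})$, and
\[
n^{1-1/p}|m_n|\to k^{1-1/p}\delta_b^{1/p}.
\]
\end{enumerate}
\end{thm}

Part (b) covers the critical value $b=b_c$, and also the exceptional $p$ for which $\tau_k=\tau_{k+1}$. In both cases the free energy alone does not select the phase.

\subsubsection{The $\ell^p$ self-scaled model}
For a symmetric law $\rho$ with $\E_\rho|X|^p=1$, let $\cZ_{n,p}(\beta;\rho)=\E e^{\beta H_n(X/R)}$, where now the $X_i$ are i.i.d.\ with law $\rho$. For $p=2$, the critical point is $1/\E_\rho X^2$ under mild assumptions on $\rho$ \cite{DK}. Whether this holds for other $p$ is left open in \cite[\S1.6]{DK}. For $p>2$ the question is reduced there to the inequality
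\begin{equation}\label{DKineq}
\E_\rho\, e^{\sqrt\beta zwX-|zX|^p/p}\le\exp\Bigl(\frac{p-2}{2p}w^{2p/(p-2)}\Bigr),\qquad z,w\ge0,\quad\beta\le1/\E_\rho X^2 .
\end{equation}

\begin{thm}\label{thm:counter}
Let $p\ge1$, $p\ne2$, and $0<\eta\le1$. There is a symmetric law $\rho$ on four nonzero points, with $\E_\rho|X|^p=1$, such that
\[
\liminf_{n\to\infty}\frac1n\log\cZ_{n,p}(\beta;\rho)>0\qquad\text{at }\ \beta=\eta/\E_\rho X^2 .
\]
Moreover, for every $p>2$ the inequality \eqref{DKineq} fails for some such $\rho$.
\end{thm}

\subsection{Heuristics behind the proof}
On the sphere, the diagonal part of $H_n$ acts as a product weight. Exponential tilting and Fourier inversion therefore give the density of $m_n$ with relative error $O(1/n)$. The phase diagram is then determined by the monotonicity of
\[
\frac{I'(m)}m=\frac{\theta}{\psi'(\theta)}\,B(\theta)^{2/p},\qquad m=\mm(\theta).
\]
When $p\ge2$, both factors are nondecreasing. When $p<2$ the first factor decreases, but one power of $B$ is enough to compensate: $\theta B/\psi'$ increases for every $p\ge1$. The remaining factor $B^{2/p-1}$ is nondecreasing exactly when $p\le2$.

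For $p<1$, the energy at scale $n$ comes from finitely many large spins. Giving them a fraction $\delta$ of $\sum_i|\sigma_i|^p$ has probability about $(1-\delta)^{n/p}$, which explains $\Phi_b$.

\subsection{Related Literature}
The closest work is \cite{DK}. The equation for $\theta_*$ appears in its heuristic section, and the constants $A$ (for $p\ge2$) and $\tau$ are taken from it. It also proves that $\psi'(\theta)/\theta$ is monotone by comparing Taylor coefficients. Lemma \ref{lem:key} applies that kind of comparison, which goes back to \cite{BK}, to a different ratio. A future paper on the high temperature rate for $p\ge2$ is announced in \cite{DK}; we are not aware that it has appeared.

Large deviations for self-normalized sums and for projections of $\ell^p$ balls are studied in \cite{Shao,GKR}. Tilting combined with Fourier inversion is classical. It was used for random projections of $\ell^p$ spheres in \cite{LR}, and a density estimate of this type was used for the self-normalized model with $p=2$ in \cite{CG}. For product base measures, see \cite{EN} for the limit laws and \cite{EL} for rates. The competition between energy and entropy in Theorem \ref{thm:small} parallels the one found by Chatterjee and Kirkpatrick \cite{CK} for the discrete nonlinear Schr\"odinger equation, where the condensate occupies one site.

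\subsection{Notation and Organization}
Constants $c,C>0$ may change from line to line and never depend on $n$. Section \ref{sec:aux} contains the auxiliary estimates. Theorems \ref{thm:main} and \ref{thm:small} and Proposition \ref{prop:inf} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:counter} in Section \ref{sec:self}. Section \ref{sec:open} lists what remains open.

\section{Auxiliary Lemmas}\label{sec:aux}

\subsection{The rate function}
In this subsection and the next, $p\ge1$.

\begin{lem}\label{lem:tilt}
The map $\mm:\Theta\to(-1,1)$ is an odd analytic bijection with $\mm'>0$. The function $I$ is even and analytic, and $I(0)=0$. With $m=\mm(\theta)$, $h=\theta B^{1/p}$ and $v=-(B-1)/p$, we have $\E_\theta X=m$, $\E_\theta|X|^p=1$, $I'(m)=h$, and
\begin{equation}\label{tilt}
\rho^\theta(x)=\rho_p(x)\exp\bigl(h(x-m)+v(|x|^p-1)+I(m)\bigr).
\end{equation}
\end{lem}

\begin{proof}
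Let $Y$ have density $e^{\theta y-\psi(\theta)}\rho_p(y)$. Then $\E Y=\psi'(\theta)$, and integration by parts gives $\E|Y|^p=B$. Since $Y/B^{1/p}$ has density $\rho^\theta$, the two moment identities and \eqref{tilt} follow, with $I(m)$ standing for the right side of \eqref{defI}.

Let $\Lambda$ be the log-Laplace transform of $(Z_p,|Z_p|^p)$. Then $\nabla\Lambda(h,v)=(m,1)$ and $I(m)=hm+v-\Lambda(h,v)$. Differentiation in $\theta$ gives
\[
\frac{d}{d\theta}I(\mm(\theta))=h\mm',\qquad \Sigma_\theta(h',v')^{\mathsf T}=(\mm',0)^{\mathsf T}.
\]
The function $B\ge1$ is even and increases for $\theta\ge0$, so $h'>0$. As $\Sigma_\theta$ is positive definite, $h'\mm'=(h',v')\Sigma_\theta(h',v')^{\mathsf T}>0$. Thus $\mm'>0$ and $I'(m)=h$.

Jensen's inequality gives $|\mm|<1$. For $p=1$ we have $\mm(\theta)=2\theta/(1+\theta^2)$, which is onto. For $p>1$, the variable $Y/\theta^{1/(p-1)}$ has density proportional to $\exp(\theta^{p/(p-1)}(u-|u|^p/p))$. It tends to $1$ in $L^p$ as $\theta\to\infty$, so $\mm(\theta)\to1$.
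\end{proof}

\begin{lem}\label{lem:key}
The even analytic function $J(m)=I'(m)/m$ satisfies $J'>0$ on $(0,1)$, and $J(m)\to\infty$ as $m\to1$. Near zero,
\[
J(m)=\beta_c+Am^2+A_1m^4+O(m^6),\qquad\text{with }A>0\text{ and }A_1>0.
\]
\end{lem}

\begin{proof}
Put $g(\theta)=\psi'(\theta)/\theta$, so that $J(\mm(\theta))=B^\alpha/g$. Since $J\ge h$ for $\theta>0$, and $h\to\infty$ at the right end of $\Theta$, the limit at $1$ is clear.

\emph{Monotonicity.} For $\theta>0$, let $K$ take the value $2j+1$ with probability $e^{-\psi(\theta)}\theta^{2j}\E Z_p^{2j}/(2j)!$, for $j\ge0$. We have $\E Z_p^{2j}=p^{2j/p}\Gamma((2j+1)/p)/\Gamma(1/p)$. Differentiating the series of $e^\psi$ gives
\[
B=\E K,\qquad g=\E\,r(K),\qquad\text{where }\ r(x)=p^{\alpha-1}\frac{\Gamma(x/p+\alpha)}{\Gamma(x/p+1)} .
\]
For $f$ of polynomial growth,
\begin{equation}\label{cov}
\theta\frac d{d\theta}\E f(K)=\operatorname{Cov}(f(K),K).
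\end{equation}
The same identity holds for the size-biased version $\tilde K$ of $K$. In particular $B'>0$. By log-convexity of $\Gamma$, the ratio $\Gamma(t+a)/\Gamma(t+a')$ is nonincreasing in $t>0$ whenever $0\le a\le a'$.

If $p\ge2$, then $r$ is nonincreasing. By \eqref{cov}, $g'\le0$, so $(B^\alpha/g)'>0$.

If $1\le p<2$, then $1<\alpha\le2$, and
\[
\frac{r(x)}x=p^{\alpha-2}\Bigl(1+\frac px\Bigr)\frac{\Gamma(x/p+\alpha)}{\Gamma(x/p+2)}
\]
is strictly decreasing. Since $g/B=\E[r(\tilde K)/\tilde K]$, identity \eqref{cov} gives $(g/B)'<0$. Hence $B^\alpha/g=B^{\alpha-1}(g/B)^{-1}$ has positive derivative.

\emph{The coefficients.} Let $u=\nu^2\theta^2$, $r_3=r(3)/r(1)$ and $r_5=r(5)/r(1)$. Then $e^\psi=1+u/2+r_3u^2/8+r_3r_5u^3/48+O(u^4)$, and so
\[
\beta_cg=1+\gamma u+\gamma_2u^2+O(u^3),\qquad \gamma=\frac{r_3-1}2,\quad\gamma_2=\frac{r_3r_5-3r_3+2}8 .
\]
Also $B=1+u\beta_cg$ and $\beta_cm^2=u(\beta_cg)^2B^{-\alpha}$. Eliminating $u$ from $J=B^\alpha/g$, we find that the coefficient of $m^2$ is $\beta_c^2(\alpha-\gamma)$, and that
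\[
\beta_c^{-3}A_1=\frac{3\alpha^2-\alpha}2-3\alpha\gamma+3\gamma^2-\gamma_2 .
\]
As $3r_3=\nu^{-4}\E Z_p^4$, the coefficient of $m^2$ equals $A$. The kurtosis $3r_3$ decreases in $p$ \cite[\S2.1]{DK}, and it equals $6,3,2$ at $p=1,2,6$ respectively.

Let $p\ge2$. Then $\gamma\le0$, so $A>0$. From $r_5\le r_3$ we get $\gamma_2\le\gamma^2/2-\gamma/4$, whence
\[
\beta_c^{-3}A_1\ge\frac{3\alpha^2-\alpha}2+\Bigl(3\alpha-\frac14\Bigr)|\gamma|+\frac52\gamma^2 .
\]
This is positive if $\alpha>1/3$. If $\alpha\le1/3$, then $|\gamma|\ge1/6$. In that case $3\alpha|\gamma|\ge\alpha/2$ and $5\gamma^2/2>|\gamma|/4$, so the bound is again positive.

Let $1\le p<2$. Then $0\le\gamma\le1/2<\alpha$, so $A>0$. The function $r$ is linear for $p=1$. For $1<p<2$ it is concave, because for $0<s<1$
\[
\frac{\Gamma(z+s)}{\Gamma(z)}=\frac s{\Gamma(1-s)}\int_0^\infty(1-e^{-zt})\frac{e^t\,dt}{(e^t-1)^{1+s}} .
\]
Thus $r_5\le2r_3-1$, which gives $\gamma_2\le\gamma^2$. The resulting lower bound decreases in $\gamma\in[0,1/2]$, so
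\[
\beta_c^{-3}A_1\ge\frac{3\alpha^2-\alpha}2-3\alpha\gamma+2\gamma^2\ge\frac{(3\alpha-1)(\alpha-1)}2>0.\qedhere
\]
\end{proof}

\subsection{The density of the magnetization}
Let $G_\beta(m)=I(m)-\beta m^2/2$, and let $\omega_n(E)=\E[e^{\beta H_n};\,m_n\in E]$.

\begin{lem}\label{lem:local}
Fix $0<m_0<1$. For large $n$, the measure $\omega_n$ has on $[-m_0,m_0]$ the density
\begin{equation}\label{local}
\sqrt{\frac n{2\pi}}\;W_\beta(m)\,e^{-nG_\beta(m)}\bigl(1+O(n^{-1})\bigr),
\end{equation}
and
\begin{equation}\label{tail}
\omega_n(\{|m|>m_0\})\le C\sqrt n\,e^{n(\beta/2-I(m_0))}.
\end{equation}
Both estimates are uniform in $m$ and in $\beta$ ranging over a bounded set.
\end{lem}

\begin{proof}
Put $\varepsilon=\beta/(2n)$ and $m=\mm(\theta)$. The parameter $\theta$ stays in a compact subset of $\Theta$, and all bounds below are uniform on this set. Let $w(x)=e^{-\varepsilon x^2}\rho^\theta(x)$. Let $f_n(s,t)$ be the density of the image of $w^{\otimes n}$ under $x\mapsto(\sum x_i,\sum|x_i|^p)$, in the open region $|s|<n^{1-1/p}t^{1/p}$. We first show that $f_n$ is continuous and that
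\begin{equation}\label{fn}
f_n(nm,n)=\frac{e^{-\beta\E_\theta X^2/2}}{2\pi n\sqrt{\det\Sigma_\theta}}\bigl(1+O(n^{-1})\bigr).
\end{equation}
Set $V=(X-m,|X|^p-1)$ and $\varphi(\xi)=\E_\theta e^{i\xi\cdot V-\varepsilon X^2}$. When $\varphi^n$ is integrable, $f_n(nm,n)=(2\pi)^{-2}\int\varphi^n$.

\emph{Small frequencies.} All moments of $X$ are uniformly bounded, and $\E_\theta V=0$. For $|\xi|\le\xi_0$, with $\xi_0$ small and $n$ large, Taylor's formula gives
\[
\log\varphi(\xi)=-\varepsilon\E_\theta X^2-\tfrac12\xi\cdot\Sigma_\theta\xi+iP(\xi)+O(|\xi|^4+\varepsilon|\xi|^2+\varepsilon^2).
\]
Here $P(\xi)=-\frac16\E_\theta(\xi\cdot V)^3-\varepsilon\E_\theta[X^2\,\xi\cdot V]$ is real and odd. With $\xi=\zeta/\sqrt n$, it follows that
\[
e^{\beta\E_\theta X^2/2}\varphi(\xi)^n=e^{-\zeta\cdot\Sigma_\theta\zeta/2}\bigl(1+inP(\xi)\bigr)+O\bigl(n^{-1}(1+|\zeta|^6)e^{-c|\zeta|^2}\bigr).
\]
The odd term integrates to zero. Thus $(2\pi)^{-2}\int_{|\xi|\le\xi_0}\varphi^n$ equals the right side of \eqref{fn}.

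\emph{Large frequencies, $p>1$.} By strict convexity, the map $(x_1,x_2)\mapsto(x_1+x_2,|x_1|^p+|x_2|^p)$ is injective on each side of the diagonal. Its Jacobian satisfies
\[
D=p\bigl||x_1|^{p-1}\operatorname{sgn}x_1-|x_2|^{p-1}\operatorname{sgn}x_2\bigr|\ge c\,\frac{\min(1,|x_1-x_2|)^p}{1+|x_1|+|x_2|}.
\]
Since $w(x)\le Ce^{-c|x|^p}$, the choice $q=1+1/(2p)$ gives
\[
\|f_2\|_q^q\le C\iint(w(x_1)w(x_2))^qD^{1-q}\,dx_1dx_2\le C .
\]
The Hausdorff--Young inequality now yields $\int|\varphi|^{4p+2}\le C$. The densities $f_2$, indexed by $(\theta,\varepsilon)$, form a compact family in $L^1(\R^2)$ and have mass at most one. By the Riemann--Lebesgue lemma and compactness, $|\varphi|\le1-c$ on $|\xi|\ge\xi_0$. Hence $\varphi^n$ is integrable for large $n$, and the large frequencies contribute $O(e^{-cn})$.

\emph{Large frequencies, $p=1$.} Up to a unimodular factor,
\[
\varphi(\xi)=\varphi_+(\xi_1+\xi_2)+\varphi_-(\xi_2-\xi_1),\qquad \varphi_\pm(t)=\int_0^\infty e^{itx}w(\pm x)\,dx .
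\]
We have $|\varphi_\pm(t)|\le\min(1-c,\,C/(1+|t|))$, and $|\varphi_+|+|\varphi_-|\le1-c$ on $|\xi|\ge\xi_0$. Split $w^{\otimes n}$ according to the number $j$ of positive coordinates; this corresponds to the binomial expansion of $\varphi^n$.

The parts $j=0,n$ are carried by the boundary $|s|=t$. The parts $j=1,n-1$ have densities that are continuous in the open region and bounded by $Cn(1-c)^n$, as one sees in the coordinates $(t\pm s)/2$. The Fourier transforms of these four parts are uniformly exponentially small, so removing them does not affect the estimate at small frequencies. The transform of what remains is bounded by
\[
n^4|\varphi_+\varphi_-|^2(|\varphi_+|+|\varphi_-|)^{n-4}.
\]
This is integrable, and its integral over $|\xi|\ge\xi_0$ is $O(e^{-cn})$. This completes the proof of \eqref{fn}.

\emph{Return to the sphere.} By \eqref{tilt}, replacing $\rho^\theta$ by $\rho_p$ in the definition of $f_n$ gives a continuous density whose value at $(nm,n)$ is $e^{-nI(m)}f_n(nm,n)$. By \eqref{rep}, the law of $X$ given $T_n=t$ is that of $(t/n)^{1/p}\sigma$. This is weakly continuous in $t$, so the disintegration is valid at $t=n$. By Stirling's formula, the density of $T_n$ at $n$ is $q_n=(2\pi pn)^{-1/2}(1+O(1/n))$. The density of $\omega_n$ is therefore
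\[
n\,e^{n\beta m^2/2}e^{-nI(m)}f_n(nm,n)/q_n ,
\]
which is \eqref{local}.

For \eqref{tail}, take $\mm(\theta)=m_0$. On the event $\{m_n\ge m_0,\ n\le T_n\le n+1\}$ we have $S_n\ge nm_0$. By \eqref{tilt}, the density of $\rho_p^{\otimes n}$ with respect to $(\rho^\theta)^{\otimes n}$ is at most $e^{|v|-nI(m_0)}$ there. Since $T_n$ is independent of $m_n$ and $\P(n\le T_n\le n+1)\ge c/\sqrt n$, we get $\P(m_n\ge m_0)\le C\sqrt ne^{-nI(m_0)}$. Symmetry and $H_n\le n/2$ finish the proof.
\end{proof}

\subsection{Ground states and truncated moments for $p<1$}
For a real sequence $y$, write $\delta(y)=\sum_i|y_i|^p$ and $Q(y)=\sum_{i<j}y_iy_j$. Let
\[
\cY=\{y:\ |y_1|\ge|y_2|\ge\cdots,\ \delta(y)\le1\}.
\]
Since $|y_i|\le i^{-1/p}$ on $\cY$ and $p<1$, this set is compact in $\ell^1$. The function $Q$ is continuous on $\cY$, and $\delta$ is lower semicontinuous. The constant in the next lemma is from \cite{DK}. We also need the cases of equality, so we give a full proof.

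\begin{lem}\label{lem:ground}
On $\cY$ we have $Q(y)\le\frac\tau2\delta(y)^\alpha$. For $y\ne0$, equality holds exactly when $y$ has $j$ nonzero entries, all equal, with $\tau_j=\tau$. The only possible values of $j$ are $k$ and $k+1$, and the second can occur only if $p>2/3$.
\end{lem}

\begin{proof}
Let $y$ maximize $Q$ on $\cY$. Then $Q(y)>0$ and $\delta(y)=1$, and by homogeneity $y$ maximizes $Q/\delta^\alpha$. Its nonzero entries have a common sign, say positive. Put $s=\sum_iy_i$. Differentiating in a nonzero coordinate gives $y_i^{1-p}(s-y_i)=2Q(y)$. The function $t^{1-p}(s-t)$ increases up to $t_*=(1-p)s/(2-p)$ and then decreases. So the nonzero entries take at most two values, and they are finite in number.

Suppose that there are two values $a>d$. Then $d<t_*$. If $d$ occurs twice, replace two copies by $(d^p\pm u)^{1/p}$. This preserves $\delta$ and changes $Q$ by
\[
p^{-2}d^{1-2p}\bigl((1-p)s-(2-p)d\bigr)u^2+O(u^4),
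\]
which is positive for small $u\neq0$. Hence $d$ occurs once. If $a$ occurs $l$ times, then $t_0=d/a$ maximizes
\[
f(t)=\frac{l(l-1)/2+lt}{(l+t^p)^\alpha}.
\]
The sign of $f'(t)$ is that of $lt^{1-p}-(l-1)-t$. This function is strictly concave and vanishes at $t_0$ and at $1$, so it is positive in between. Thus $f(1)>f(t_0)$, a contradiction. All nonzero entries are therefore equal, and $Q(y)=\tau_j/2$ if there are $j$ of them.

Finally, $(t-1)t^{1-\alpha}$ is strictly increasing on $1<t<(2-p)/(2-2p)$ and strictly decreasing afterwards. The turning point is at most $2$ when $p\le2/3$. This gives the last assertion.
\end{proof}

\begin{lem}\label{lem:trunc}
Let $0<p<1$, let $\sigma$ be uniform on $S_{N,p}$, and let $S=\sum_i\sigma_i$. If $h,L>0$ and $hL^{1-p}\le1/(2p)$, then
\[
\E\bigl[e^{h|S|};\ \max_i|\sigma_i|\le L\bigr]\le C\exp\bigl((\nu^2/2+e(h))Nh^2\bigr).
\]
Here $C$ and $e(\cdot)$ depend only on $p$, and $e(h)\to0$ as $h\to0$.
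\end{lem}

\begin{proof}
Averaging over the signs bounds the left side by $2\E F(\sigma)$, where $F(x)=\prod_i\cosh(h\min(|x_i|,L))$. On $\{R\ge1\}$ we have $F(\sigma)\le F(X)$, and $\P(R\ge1)\ge c$ for all $N$. By \eqref{rep},
\[
\E F(\sigma)\le C\bigl(\E\cosh(h\min(|Z_p|,L))\bigr)^N .
\]
Now $h\min(|z|,L)\le\min(h|z|,|z|^p/(2p))$, and $\cosh u\le1+u^2e^{|u|}/2$. The last expectation is thus at most
\[
1+\frac{h^2}2\,\E\bigl[Z_p^2e^{\min(h|Z_p|,\,|Z_p|^p/(2p))}\bigr].
\]
The claim follows by dominated convergence.
\end{proof}

\section{Proofs for the $\ell^p$ constraint Curie--Weiss model}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
We have $G_\beta'(m)=m(J(m)-\beta)$. By Lemma \ref{lem:key}, if $\beta\le\beta_c$ then $G_\beta$ is strictly increasing on $[0,1)$. If $\beta>\beta_c$, then $J(m)=\beta$ has a unique positive root $m_*$, and this equation is the one in (c). In that case $G_\beta$ strictly decreases on $[0,m_*]$ and strictly increases on $[m_*,1)$. Moreover
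\[
G_\beta''(m_*)=I''(m_*)-\beta=m_*J'(m_*)>0 .
\]

In both cases we may choose $m_0$, beyond the minimizer and close to $1$, so that
\[
\frac\beta2-I(m_0)=-G_\beta(m_0)+\frac\beta2(1-m_0^2)<-\min G_\beta .
\]
For part (b), we make this choice at $\beta_c$. By \eqref{tail}, the region $|m|>m_0$ is then exponentially negligible. It remains to apply Laplace's method to \eqref{local}. The function $W_\beta$ is smooth, positive and even, and $W_\beta(0)=\sqrt{\beta_c}\,e^{-\beta/(2\beta_c)}$ because $\Sigma_0=\operatorname{diag}(\nu^2,p)$. By Lemma \ref{lem:key}, on $[-m_0,m_0]$,
\begin{equation}\label{quartic}
cm^4\le G_{\beta_c}(m)=\frac A4m^4+\frac{A_1}6m^6+O(m^8).
\end{equation}

\emph{(a)} Put $x=\sqrt n\,m$. Then $0\le nG_\beta(m)-(\beta_c-\beta)x^2/2\le Cx^4/n$. On $|x|\le m_0\sqrt n$, the density of $x$ under $\omega_n$ is therefore
\[
(2\pi)^{-1/2}W_\beta(0)\,e^{-(\beta_c-\beta)x^2/2}\bigl(1+O((1+x^4)/n)\bigr).
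\]
Integration gives the formula for $\cZ_{n,p}$ and the upper bound in total variation.

\emph{(b)} Put $x=n^{1/4}m$, so that $nG_\beta(m)=-tx^2/2+nG_{\beta_c}(m)$. We have $W_\beta(m)=W_{\beta_c}(0)(1+O((1+x^2)/\sqrt n))$. By \eqref{quartic}, on $|x|\le m_0n^{1/4}$ the density of $x$ under $\omega_n$ is
\[
n^{1/4}(2\pi)^{-1/2}W_{\beta_c}(0)\Bigl(e^{tx^2/2-Ax^4/4}+O\bigl(n^{-1/2}(1+x^6)e^{tx^2/2-cx^4}\bigr)\Bigr).
\]
Integration again gives the formula for $\cZ_{n,p}$ and the upper bound.

\emph{(c)} On $[0,m_0]$ we have $G_\beta(m)-G_\beta(m_*)\ge c(m-m_*)^2$. On this interval, the density of $x=\sqrt n(m-m_*)$ under $\omega_n$ is
\[
(2\pi)^{-1/2}W_\beta(m_*)e^{-nG_\beta(m_*)}\Bigl(e^{-G_\beta''(m_*)x^2/2}+O\bigl(n^{-1/2}(1+|x|^3)e^{-cx^2}\bigr)\Bigr).
\]
The interval $[-m_0,0]$ contributes the same mass. This proves the formula for $\cZ_{n,p}$ and the upper bound. The formula for $F_p$ follows from the three cases together.

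\emph{Lower bounds.} Fix $L\ge1$. For $x\in[L,2L]$ and $n\ge n_0(L)$, consider the ratio of the normalized density to the limiting density. By \eqref{local} and Taylor's formula, in the three cases it equals
\[
1-\frac{Ax^4+O(L^2)}{4n},\qquad
1-\frac{A_1x^6+O(L^2)}{6\sqrt n},\qquad
1-\frac{I'''(m_*)x^3+O(L)}{6\sqrt n},
\]
with implied constants independent of $L$. Take $L$ large and integrate over $[L,2L]$. Since $A,A_1>0$, we obtain the lower bounds in (a) and (b). We also obtain the lower bound in (c) whenever $I'''(m_*)\ne0$. The analytic function $I'''$ is not identically zero, so its zeros in $(0,1)$ are isolated. As $\beta\mapsto m_*$ is a homeomorphism onto $(0,1)$, the exceptional $\beta$ form a discrete set. \qed

\subsection{Proof of Theorem \ref{thm:small}}
Put $y=n^{-1/p}\sigma$, so that $\beta_nH_n=nbQ(y)$. Let $y^\downarrow\in\cY$ be $y$ arranged by decreasing modulus and completed with zeros. By \eqref{rep}, the weights $w_i=|y_i|^p$ are Dirichlet$(1/p,\dots,1/p)$ under $\P$, and the signs are independent and uniform.

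\emph{Step 1: upper bound at scale $n$.} Define $\Psi(z)=bQ(z)+p^{-1}\log(1-\delta(z))$, an upper semicontinuous function on $\cY$. We claim that for closed $\mathcal C\subset\cY$,
\begin{equation}\label{ub}
\limsup_{n\to\infty}\frac1n\log\E\bigl[e^{nbQ(y)};\ y^\downarrow\in\mathcal C\bigr]\le\max_{\mathcal C}\Psi .
\end{equation}
Given $z\ne0$ and $0<\lambda<\delta(z)$, choose $j$ with $\sum_{i\le j}|z_i|^p>\lambda$. This inequality defines a neighborhood of $z$. The sum $w_1+\dots+w_j$ is Beta$(j/p,(n-j)/p)$. By a union bound, $y^\downarrow$ lies in that neighborhood with probability at most $Cn^{j+j/p}(1-\lambda)^{n/p}$. At $z=0$ we bound the probability by one. Continuity of $Q$ and a finite cover of $\mathcal C$ give \eqref{ub}.

By Lemma \ref{lem:ground}, $\max\Psi=\max\Phi_b$. The point $0$ is a maximizer exactly when $b\le b_c$. When $b\ge b_c$, the nonzero maximizers are the points $\pm z^{(j)}$ with $\tau_j=\tau$, where $z^{(j)}$ has $j$ entries equal to $(\delta_b/j)^{1/p}$ and the rest zero. When $b<b_c$ there is no nonzero maximizer.

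\emph{Step 2: configurations without a large spin.} Let $E_0=\{\max_i|y_i|<\eta\}$, where $4b\eta^{2-2p}\le1/(2p)$. Put $S=\sum_i\sigma_i$. On $E_0$ we have $|S|\le\eta^{1-p}n^{1/p}$. For $0<s\le\eta^{1-p}n^{1/p}$, Lemma \ref{lem:trunc} applies with $L=\eta n^{1/p}$ and $h=4\beta_ns/n$, and $h\to0$ uniformly in $s$. Since $\beta_n\to0$, for large $n$ we get
\[
\P(E_0,\ |S|\ge s)\le Ce^{-hs+\nu^2nh^2}\le Ce^{-2\beta_ns^2/n}.
\]
As $2\beta_nH_n\le\beta_nS^2/n$, integrating this tail gives
\begin{equation}\label{L2}
\E[e^{2\beta_nH_n};E_0]\le C .
\end{equation}
Under $\P$ we have $\E H_n^2\le\E\sigma_1^4\le C$, so $\beta_nH_n\to0$ in probability. Also $\P(E_0)\to1$. Together with \eqref{L2}, these facts show that $e^{\beta_nH_n}\mathbf 1_{E_0}\to1$ in $L^1(\P)$.

If $b<b_c$, then \eqref{ub} shows that $E_0^c$ makes an exponentially small contribution. Hence $e^{\beta_nH_n}\to1$ in $L^1(\P)$. Under $\P$ we have $\sqrt n\,m_n=S_n/(R\sqrt n)\Rightarrow\N(0,\nu^2)$. This proves (a), and the free energy formula for $b<b_c$.

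\emph{Step 3: lower bound for $b\ge b_c$.} Fix $j$, and write $N=n-j$, $\delta=\sum_{i\le j}w_i$ and $s=\sum_{i\le j}y_i$. The density of $(w_1,\dots,w_j)$ is
\begin{equation}\label{dir}
\frac{\Gamma(n/p)}{\Gamma(1/p)^j\,\Gamma(N/p)}\,(1-\delta)^{N/p-1}\prod_{i\le j}w_i^{1/p-1},
\end{equation}
and the constant in front is of order $n^{j/p}$. Given $y_1,\dots,y_j$, the other coordinates are $\ell\sigma'$, where $\ell=((1-\delta)/N)^{1/p}$ and $\sigma'$ is uniform on $S_{N,p}$. With $S'=\sum_i\sigma'_i$,
\begin{equation}\label{split}
nbQ(y)=nbQ(y_1,\dots,y_j)+nbs\ell S'+\frac{nb\ell^2}2\Bigl(S'^2-\sum_i\sigma_i'^2\Bigr).
\end{equation}
Define
\[
D_j=\tfrac12\nu^2b^2j^{2-\alpha}\bigl(\delta_b(1-\delta_b)\bigr)^\alpha .
\]

Take $j=k$, and restrict to $y_i>0$ and $\delta_b/k\le w_i\le\delta_b/k+1/n$ for $i\le k$. On this box,
\[
nbQ(y_1,\dots,y_k)+(N/p-1)\log(1-\delta)=n\Phi_b(\delta_b)+O(1).
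\]
Put $h=nbs\ell$, which tends to zero. In \eqref{split}, discard the nonnegative term containing $S'^2$. Average over the signs of $\sigma'$, and then apply Jensen's inequality. The conditional expectation of the exponential of the last two terms of \eqref{split} is then at least
\[
\exp\Bigl(N\,\E\log\cosh(h\sigma_1')-\tfrac12nb\ell^2N\,\E\sigma_1'^2\Bigr)=\exp\bigl((D_k+o(1))n^{3-\alpha}-o(1)\bigr).
\]
Here we used $\log\cosh u=u^2/2+O(u^4)$, the convergence of the moments of $\sigma_1'$ to those of $Z_p$, and $n\ell^2N=O(n^{2-\alpha})=o(1)$. The box has volume $n^{-k}$, so
\begin{equation}\label{lb}
\cZ_{n,p}(\beta_n)\ge c\,n^{k/p-k}\exp\bigl(n\Phi_b(\delta_b)+(D_k+o(1))n^{3-\alpha}\bigr).
\end{equation}

With \eqref{ub}, this proves the free energy formula for $b\ge b_c$. It also shows that $y^\downarrow$ concentrates near the maximizers of $\Psi$ under the Gibbs measure. Since $k/p>k$, the right side of \eqref{lb} diverges even at $b=b_c$. By \eqref{L2}, the Gibbs probability of $E_0$ therefore tends to zero, which excludes the maximizer $0$.

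\emph{Step 4: excluding $k+1$ large spins.} Suppose that $\tau_{k+1}=\tau$, and let $j=k+1$. By Lemma \ref{lem:ground}, $p>2/3$, that is, $3-\alpha>0$. For small $\eta>0$, consider the neighborhood of $z^{(j)}$ in which the first $j$ entries are within $\eta$ of $(\delta_b/j)^{1/p}$ and all other entries have modulus less than $\eta$. At the cost of a factor $n^j$, we may assume that the large coordinates of $y$ are the first $j$.

On this event $\ell|S'|\le\eta^{1-p}$. The last two terms of \eqref{split} are thus at most $h|S'|$, where now $h=nb(s+\eta^{1-p})\ell$. With $L=\eta/\ell$ we have $hL^{1-p}=O(\eta^{1-p})$, so Lemma \ref{lem:trunc} applies when $\eta$ is small. By Lemma \ref{lem:ground},
\[
bQ(y_1,\dots,y_j)+p^{-1}\log(1-\delta)\le\Phi_b(\delta)\le\Phi_b(\delta_b).
\]
Using \eqref{dir}, we see that the neighborhood contributes at most
\[
Cn^{j+j/p}\exp\bigl(n\Phi_b(\delta_b)+(D_{k+1}+\kappa(\eta)+o(1))n^{3-\alpha}\bigr),
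\]
where $\kappa(\eta)\to0$ as $\eta\to0$. Since $\alpha>2$, we have $D_{k+1}<D_k$. For small $\eta$, this contribution is negligible compared with \eqref{lb}. By symmetry the same holds near $-z^{(k+1)}$.

Hence the $\ell^1$ distance from $y^\downarrow$ to $\{\pm z^{(k)}\}$ tends to zero in probability. As $n^{1-1/p}m_n=\sum_iy_i$, part (b) follows. \qed

\subsection{Proof of Proposition \ref{prop:inf}}
Use \eqref{rep} with $p=p_n$, and put $\bar X=S_n/n=Rm_n$. By dominated convergence, $\log\E e^{tZ_{p_n}}\to\log(\sinh t/t)$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} then gives $\frac1n\log\P(\bar X\ge x)\to-I_\infty(x)$ for $0<x<1$.

Chernoff's bound for the Gamma law shows that $\P(R^p\ge u)$ for $u>1$, and $\P(R^p\le u)$ for $u<1$, are at most $\exp(-\frac np(u-1-\log u))$. Thus, for fixed $0<\eta<1$, we have $\P(R\ge1-\eta)\to1$ and $\frac1n\log\P(R>1+\eta)\to-\infty$. By independence,
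\[
\P(\bar X\ge(1+\eta)x)-\P(R>1+\eta)\le\P(m_n\ge x)\le\frac{\P(\bar X\ge(1-\eta)x)}{\P(R\ge1-\eta)} .
\]
Since $I_\infty$ is continuous on $(-1,1)$, it follows that $\frac1n\log\P(m_n\ge x)\to-I_\infty(x)$.

For $p\ge2$ we have $|m_n|\le1$ and $|H_n-nm_n^2/2|\le1/2$. Partitioning the range of $|m_n|$ into short intervals gives the formula for the free energy. Finally, $\log(\sinh t/t)\le t^2/6$, with equality to second order at zero. So $I_\infty(m)\ge3m^2/2$, also with equality to second order, and the threshold is $3$. \qed

\section{Proofs for the $\ell^p$ Self-Scaled Model}\label{sec:self}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
The model is invariant under scaling of $X$. So we construct a symmetric variable $X$, and let $\rho$ be the law of $X/(\E|X|^p)^{1/p}$.

\emph{The case $p>2$.} Let $|X|=1$ with probability $\varepsilon$, and $|X|=\varepsilon$ otherwise. The variance of $\rho$ is at most $2\varepsilon^{1-2/p}$, so $\beta\ge\eta\varepsilon^{2/p-1}/2$. With probability $(\varepsilon/2)^n$ all $X_i$ equal $1$, and then $H_n=(n-1)/2$. Hence
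\[
\liminf_{n\to\infty}\frac1n\log\cZ_{n,p}(\beta;\rho)\ge\frac\eta4\varepsilon^{2/p-1}-\log\frac2\varepsilon,
\]
which is positive for small $\varepsilon$.

In \eqref{DKineq}, take $w=1$ and let $1/z$ be the largest atom of $\rho$. The left side is at least $\frac\varepsilon2e^{\sqrt\beta-1/p}$, which tends to infinity as $\varepsilon\to0$. The right side is constant, so the inequality fails.

\emph{The case $1\le p<2$.} Let $|X|=a>1$ with probability $a^{-2}$, and $|X|=1$ otherwise. The variance of $\rho$ is at most $2$, so $\beta\ge\eta/2$. Let $j=\lceil na^{-p}\rceil$. Consider the event that $X_1=\dots=X_j=a$, while the other variables have modulus $1$ and a nonnegative sum. Its probability is at least $\frac12(2a^2)^{-j}(1-a^{-2})^n$.

On this event $S_n\ge na^{1-p}$ and $1\le R^p\le2+o(1)$. Thus $H_n\ge na^{2-2p}/(8+o(1))-a^2/2$, and
\[
\liminf_{n\to\infty}\frac1n\log\cZ_{n,p}(\beta;\rho)\ge\frac\eta{16}a^{2-2p}-a^{-p}\log(2a^2)+\log(1-a^{-2}).
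\]
Since $2p-2<p<2$, this is positive for large $a$.
\end{proof}

\section{Discussions and Further Questions}\label{sec:open}

\begin{enumerate}
\item We have not shown that the exceptional set in Theorem \ref{thm:main}(c) is empty. This would follow from $I'''>0$ on $(0,1)$. That inequality holds for $p=1$, where $I(m)=-\log\frac{1+\sqrt{1-m^2}}2$, and for $p=2$, where $I(m)=-\frac12\log(1-m^2)$.
\item Theorem \ref{thm:small}(b) is a law of large numbers. The fluctuations of the condensate are not determined here.
\item In view of Theorem \ref{thm:counter}, it remains to describe the symmetric laws $\rho$ for which the critical point equals $1/\E_\rho X^2$ when $p\ne2$.
\end{enumerate}

\end{document}
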